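\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\cost}{cost}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1:} #2.\par}

\begin{document}
\title{Three-ends Furstenberg estimates and coverings of rich points}
\author{Claude}
\date{Autonomous unpublished manuscript}

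\begin{abstract}
We give a short proof of the three-ends Furstenberg estimate of Demeter and O'Regan. Its only outside input is the Furstenberg set theorem. The two-ends Furstenberg theorem, the incidence theorem for rectangular Katz--Tao sets and uniformisation are not needed. The main step is an induction that covers the rich points of an arbitrary family of tubes by less and less eccentric parallelograms. The projection theorem of Demeter and O'Regan follows from the same inequality.
\end{abstract}
\maketitle

\section{Introduction}

A Furstenberg-type estimate is a lower bound for the size of a family of tubes which has many members through each point of a planar set. When both the points and the directions at each point are non-concentrated, the sharp bound is due to Ren and Wang \cite{RW}, following Orponen and Shmerkin \cite{OS}. It is the only result we shall use without proof. Terminology is fixed in Section \ref{sect.prelim}, and throughout
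\[
0<s<2,\qquad \sigma=\min\{s,2-s\}.
\]

\begin{theorem}[Ren--Wang {\cite[Theorem 4.1]{RW}}]\label{thm.furst}
Let $0<\alpha\le1$, $K\ge1$, $\e>0$, and let $\rho\le1$ be dyadic. Let $X\subset[0,1)^2$ be a non-empty $(\rho,s,K)$-set with at most one point in each dyadic $\rho$-square. For each $x\in X$ let $\Theta(x)\subset\rho\Z\cap[0,1)$ be a $(\rho,\alpha,K)$-set with $m\le|\Theta(x)|<2m$. Let $\cL$ consist of the lines through $x$ with slope in $\Theta(x)$, for all $x\in X$. Then
\[
N_\rho(\cL)\gtrsim_{\alpha,K} m\,\rho^{-\min\{s,\frac{s+\alpha}2,1\}+\e}.
\]
\end{theorem}

All we need to know about the exponent is that
\begin{equation}\label{eq.exponent}
\min\Big\{s,\frac{s+\alpha}2,1\Big\}=\frac{s+\min\{\alpha,\sigma\}}2\ge\frac{s+\alpha\sigma}2 .
\end{equation}

Wang and Wu \cite{WW24,WW25} relaxed the hypothesis on the directions to a quantitative two-ends condition, and O'Regan, Wu and Yi \cite{OWY} later simplified their proof. If one only knows that each point of a set $P$ lies on two transverse bundles of $M$ tubes, the elementary lower bound $M|P|^{1/2}$ cannot be improved in general. Demeter and O'Regan \cite{DO} discovered that a third bundle forces a power gain.

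\subsection{Incidence theorems}

\begin{definition}[{\cite[Definition 1.2]{DO}}]
A pair $(P,\T)$, consisting of a $\de$-separated set and a family of $\de$-tubes, is \emph{$(M,c)$-three-ends} if each $p\in P$ has three bundles $\T_1(p),\T_2(p),\T_3(p)\subset\T$ of incident tubes, each of size at least $M$, such that tubes from different bundles make an angle of at least $c$.
\end{definition}

\begin{theorem}[Demeter--O'Regan {\cite[Theorem 1.3]{DO}}]\label{thm.3ends}
Let $\e>0$ and let $P$ be a $(\de,s,O(1))$-KT set with $|P|\sim\de^{-s}$. If $(P,\T)$ is $(M,\de^\e)$-three-ends, then
\[
|\T|\gtrsim\de^{O(\e)}M^{1+\sigma/4}|P|^{1/2}.
\]
\end{theorem}

An example of Orponen, recorded in \cite{DO}, shows that the exponent of $M$ is sharp for $s=1$. Our aim is a simpler proof of Theorem \ref{thm.3ends}. It gives the following more general inequality, in which the three bundles may have different sizes.

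\begin{proposition}\label{prop.main}
Let $\e>0$, $C\ge1$, and let $P$ be a $\de$-separated $(\de,s,C)$-KT set. Let $\T_1,\T_2,\T_3$ be families of $\de$-tubes such that tubes from different families make an angle $\gtrsim\de^\e$. Suppose that each point of $P$ is incident to at least $M_i>0$ tubes of $\T_i$, for $i=1,2,3$. Then
\[
|\T_1|^2|\T_2||\T_3|\gtrsim C^{-2}\de^{s+O(\e)}M_1^{2+\sigma}M_2M_3|P|^3 .
\]
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{thm.3ends}]
Split the set of directions into $O(\de^{-\e})$ arcs of length at most $\de^\e/3$. For each $p$ and $i$, choose an arc containing the directions of $\gtrsim\de^\e M$ tubes of $\T_i(p)$. The three arcs chosen at $p$ are $\de^\e/3$-separated, and some triple of arcs is chosen by $\gtrsim\de^{3\e}|P|$ points. Apply Proposition \ref{prop.main} to these points, with $\T_i$ the tubes of $\T$ whose directions lie in the $i$th arc. If $P$ is a $(\de,s,C)$-KT set of any cardinality, we get
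\begin{equation}\label{eq.general}
|\T|\gtrsim C^{-1/2}\de^{s/4+O(\e)}M^{1+\sigma/4}|P|^{3/4}.
\end{equation}
Now take $C\sim1$ and $|P|\sim\de^{-s}$.
\end{proof}

Inequality \eqref{eq.general} is the general form of the theorem \cite[Proposition 1.4]{DO}, with $C^{-3/4}$ improved to $C^{-1/2}$.

\subsection{Covering rich points}

The proof in \cite{DO} makes $P$ uniform, prunes it at every scale, and shows that what remains is non-concentrated in all rectangles. It then quotes an incidence theorem for such sets (\cite[Theorem 1.5]{DO25}, \cite[Theorem 4.4]{OWY}). That theorem rests on the two-ends Furstenberg theorem, which is in turn derived from the Furstenberg set theorem by branching functions, multiscale decompositions and induction on scales \cite{WW25,OWY}.

We replace this chain by one statement, proved directly from Theorem \ref{thm.furst}. It assumes no non-concentration of either the points or the tubes.

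\begin{proposition}\label{prop.cover}
Let $\e>0$. Let $\T$ be a family of $\de$-tubes, and let $P$ be a non-empty finite set, each point of which is incident to at least $M>0$ tubes of $\T$. Then there are $\de\le r\le w\le2$ and a family $\cR$ of $r\times w$ rectangles, each with long axis parallel to a tube of $\T$, which covers $\gtrsim\de^\e|P|$ points of $P$ and satisfies
\[
|\cR|(rw)^{s/2}\lesssim\frac{\de^{s/2-\e}|\T|}{M^{1+\sigma/2}} .
\]
\end{proposition}

This is the covering counterpart of the rectangular incidence theorem, in the case used in \cite{DO}. Working with coverings has two advantages. A covering can be fed back into Theorem \ref{thm.furst} as a new family of tubes, so the induction never has to track how the points are distributed. Also, the outcome is a single pair of scales $(r,w)$, so Proposition \ref{prop.main} follows by double counting, with no uniformisation or pruning.

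Some input of sum-product type is to be expected in any proof. For $s=1$ and $\frac12$-dimensional direction sets, Theorem \ref{thm.3ends} improves the elementary exponent $1$ in the Furstenberg problem to $9/8$. Katz and Tao \cite{KT} tied any such improvement to the discretised ring problem.

\subsection{Projection theorems}

The next result is \cite[Proposition 1.9]{DO}, again with a better power of $C$. It needs a separate argument in \cite{DO}, but it is the case $M_2=M_3=1$ of Proposition \ref{prop.main}. Write $\pi_\theta(x)=x\cdot\theta$.

\begin{corollary}
Let $P$ be a $\de$-separated $(\de,s,C)$-KT set. Let $\Theta$ be a $\de$-separated set of unit vectors in the first quadrant, containing three vectors $\theta_1,\theta_2,\theta_3$ at mutual distance at least $\de^\e$. Then
\[
F:=\max_{\theta\in\Theta}N_\de(\pi_\theta(P))\gtrsim C^{-1/2}\de^{s/4+O(\e)}|\Theta|^{\sigma/4}|P|^{3/4}.
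\]
\end{corollary}

\begin{proof}
Each $\theta\in\Theta$ is at distance at least $\de^\e/2$ from two of the $\theta_i$. After relabelling, a set $\Theta_1$ containing a third of $\Theta$ is this far from $\Theta_2=\{\theta_2\}$ and $\Theta_3=\{\theta_3\}$. Let $\T_i$ consist of the strips $\pi_\theta^{-1}([k\de,(k+1)\de))$ which meet $P$, where $\theta\in\Theta_i$ and $k\in\Z$. Then $|\T_i|\lesssim|\Theta_i|F$, and Proposition \ref{prop.main} applies with $M_i=|\Theta_i|$.
\end{proof}

\subsection*{Acknowledgements}
Several ingredients are borrowed. The choice of three arcs above and the transversality counts in Section \ref{sect.main} are due to Demeter and O'Regan \cite[Section 3]{DO}. Lemma \ref{lem.squares} combines the discrete Frostman lemma (see \cite{FO}) with the device of filling out a Katz--Tao set by copies of itself, used in random form in \cite{DW,WW25}. Lemma \ref{lem.groups} iterates the two-ends reduction, which goes back to Wolff \cite{Wolff}, and it stands in for the multiscale decompositions of \cite{Sh}. Treating one block of angular scales at a time by anisotropic rescaling is familiar from \cite{WW25,DO25}. Weighing a covering by a power of the areas of its members is the idea behind Oberlin's affine dimension \cite{Ob}. What we add is the iteration of coverings in Section \ref{sect.cover} and the asymmetric inequality that results from it.

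\section{Preliminaries}\label{sect.prelim}

The constants in $\lesssim$, $\gtrsim$, $\sim$ and $O(\cdot)$ may depend on $s$ and $\e$, except that the constant in an exponent $O(\e)$ is absolute. The symbols $\lessapprox$ and $\gtrapprox$ allow, in addition, a power of $\log(1/\de)$ depending only on $\e$. We may assume that $\de\le1/2$ is dyadic.

Dyadic intervals and squares are half-open, and $\ell(Q)$ is the side length of $Q$. A finite subset $Z$ of $\R$ or $\R^2$ is a \emph{$(\rho,\alpha,K)$-set}, respectively a \emph{$(\rho,\alpha,K)$-KT set} (Katz--Tao set), if
\[
|Z\cap Q|\le K\ell(Q)^\alpha|Z|,\qquad\text{respectively}\qquad |Z\cap Q|\le K(\ell(Q)/\rho)^\alpha,
\]
for all dyadic $Q$ with $\rho\le\ell(Q)\le1$. Using balls instead only changes $K$ by a constant factor.

As in \cite{DO}, the set $P$ lies in a fixed bounded region. A $\de$-tube is the $\de$-neighbourhood of a line, called its axis, and a point is incident to the tube if it lies within $O(\de)$ of the axis. The axes in a family of tubes are $\de$-separated in the space of lines. Hence only $O(1)$ tubes incident to a given point have directions in a given arc of length $\de$.

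We write $N_\rho(Z)$ for the number of dyadic $\rho$-cubes meeting $Z$, and we identify the line $y=ax+b$ with the point $(a,b)$. Dyadic squares of such parameters are the dyadic tubes of \cite{RW}, so Theorem \ref{thm.furst} is \cite[Theorem 4.1]{RW} with bounded non-concentration constants. The restriction there to small $\rho$ can be dropped because $N_\rho(\cL)\ge m$ always holds.

\section{Proof of Proposition \ref{prop.main}}\label{sect.main}

\noindent\textit{Proof outline.}
If $\T_1$ is small, Proposition \ref{prop.cover} packs $P$ into a few rectangles parallel to tubes of $\T_1$. The other two families cross these rectangles transversally, and this forces them to be large.

\medskip
We may assume $P\ne\varnothing$. Apply Proposition \ref{prop.cover} to $P$ and $\T_1$, and discard the points which are not covered. This costs a factor $\de^{3\e}$ in the conclusion. Now $P$ is covered by a family $\cR$ of $r\times w$ rectangles with
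\begin{equation}\label{eq.cover}
|\cR|^2(rw)^{s}\lesssim\de^{s-2\e}|\T_1|^2M_1^{-2-\sigma}.
\end{equation}
For $U\subset\R^2$, let $n_i(U)$ be the number of tubes of $\T_i$ incident to some point of $P\cap U$. We use the following fact with $u=\de$, $r$ and $w$.
\begin{itemize}
\item[$(*)$] If two lines make an angle $\gtrsim\de^\e$, the points within $O(u)$ of both lie in a ball of radius $O(\de^{-\e}u)$.
\end{itemize}

\step{1}{One rectangle}
Cut $R\in\cR$ across into pieces $S$ of length $\sim r$. By $(*)$ with $u=\de$, a pair of tubes from $\T_2\times\T_3$ has $O(\de^{-2\e})$ incident points of $P$ in common. This and the Katz--Tao condition give
\[
|P\cap S|\lesssim\de^{-2\e}\frac{n_2(S)n_3(S)}{M_2M_3}
\qquad\text{and}\qquad |P\cap S|\lesssim C(r/\de)^s .
\]
The long axis of $R$ is parallel to a tube of $\T_1$. So by $(*)$ with $u=r$, each tube of $\T_2$ or $\T_3$ is counted in $O(\de^{-\e})$ pieces, and $\sum_Sn_i(S)\lesssim\de^{-\e}n_i(R)$ for $i=2,3$. Take the geometric mean of the two bounds above, sum over $S$ and apply Cauchy--Schwarz. The result is
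\begin{equation}\label{eq.one}
|P\cap R|^2\lesssim\de^{-4\e}C(r/\de)^s\,\frac{n_2(R)n_3(R)}{M_2M_3}.
\end{equation}

\step{2}{Summing over separated rectangles}
The rectangles with $|P\cap R|\ge|P|/(2|\cR|)$ cover at least half of $P$. Among them, choose a maximal subfamily $\cR_0$ with $w$-separated centres. The balls of radius $2w$ about these centres cover half of $P$, so $|\cR_0|\gtrsim|P|/(C(w/\de)^s)$. By $(*)$ with $u=w$, a pair from $\T_2\times\T_3$ contributes to $n_2(R)n_3(R)$ for $O(\de^{-2\e})$ rectangles $R\in\cR_0$. Therefore \eqref{eq.one} yields
\[
|\T_2||\T_3|\gtrsim\de^{2\e}\sum_{R\in\cR_0}n_2(R)n_3(R)
\gtrsim\de^{6\e}\,\frac{|P|}{C(w/\de)^s}\cdot\frac{M_2M_3}{C(r/\de)^s}\cdot\frac{|P|^2}{|\cR|^2}.
\]
Inserting \eqref{eq.cover} proves Proposition \ref{prop.main}.\qed

\begin{remark}
The family $\T_3$ was used only through $(*)$. As observed in \cite[Section 4]{DO}, this fact survives if one line is replaced by a connected arc whose tangents all make an angle $\gtrsim\de^\e$ with the other line. So $\T_3$ may be replaced by a family of circular arcs transverse to $\T_1$ and $\T_2$. Labelling so that $|\T_1|\le|\T_2|$, we recover the circle--tube estimate \cite[Proposition 4.1]{DO}, which is the incidence input for the count of approximate rectangles in that paper.
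\end{remark}

\section{Proof of Proposition \ref{prop.cover}}\label{sect.cover}

Set $q=1+\sigma/2$. For a finite family $\cR$ of parallelograms, put
\[
\cost(\cR)=\sum_{R\in\cR}\operatorname{area}(R)^{s/2}.
\]
An invertible affine map multiplies all costs by the same factor.

\medskip
\noindent\textit{Proof outline.}
Suppose each point lies on $m$ tubes with well spread slopes. Theorem \ref{thm.furst} then lets us cover the points by squares which cost about $m^{-q}$ times as much as the tubes. By affine invariance the same holds if the slopes are only well spread within a short interval, with parallelograms in place of squares. We split the slopes at each point into groups of this kind and replace each group by one parallelogram. This divides the multiplicity by $m$ and the cost by $m^q$. After boundedly many rounds the multiplicity has fallen from $M$ to about $1$, so the cost has fallen by about $M^q$.

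\subsection{Planks}

For dyadic $\rho\le1$ and $a\in\rho\Z\cap[0,1)$, let
\[
A_{a,\rho}(x,y)=(x,\,ax+\rho y).
\]
A \emph{$\rho$-plank} is a parallelogram $A_{a,\rho}(Q)$, where $Q$ is a dyadic square of side $w\le1$. It has \emph{slope} $a$, \emph{length} $w$ and \emph{width} $\rho w$. The $\rho$-planks of a given slope and length tile the plane. If $\rho\le\rho'$ and $b\in[a,a+\rho')$, then
\begin{equation}\label{eq.rescale}
A_{a,\rho'}^{-1}A_{b,\rho}=A_{(b-a)/\rho',\,\rho/\rho'} .
\end{equation}
Thus $A_{a,\rho'}^{-1}$ turns a $\rho$-plank of slope $b$ into a $(\rho/\rho')$-plank of slope $(b-a)/\rho'$ and the same length. The \emph{slopes of $\cR$ at $p$} are the slopes of the planks of $\cR$ which contain $p$.

The first lemma is Theorem \ref{thm.furst} in covering form.

\begin{lemma}\label{lem.squares}
Let $0<\alpha\le1$. Let $\cR$ be a finite family of $\rho$-planks of length $w$, and let $E\subset\R^2$ be finite. Suppose that for each $p\in E$ there is a $(\rho,\alpha,1)$-set $\Theta(p)$ of slopes of $\cR$ at $p$, with $m\le|\Theta(p)|<2m$. Then $E$ is covered by a family $\cQ$ of dyadic squares with sides in $[\rho w,w]$ such that
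\[
\cost(\cQ)\lesssim_\alpha m^{-1}\rho^{\alpha\sigma/2-\e}\cost(\cR).
\]
\end{lemma}

\begin{proof}
Each plank meets $O(1)$ dyadic $w$-squares, so we may treat these squares separately and add the results. After rescaling, $w=1$, $\varnothing\ne E\subset[0,1)^2$ and $\cost(\cR)=\rho^{s/2}|\cR|$.

Call a dyadic square $Q\subset[0,1)^2$ with $\ell(Q)\ge\rho$ \emph{full} for a set $Z$ if $|Z\cap Q|\ge(\ell(Q)/\rho)^s$. The maximal full squares are disjoint, so their cost, and hence also their total area, is at most $\rho^s|Z|$.

Starting from $Y=\varnothing$, add to $Y$ one point of $E$ lying in no square that is full for $Y$, and repeat while this is possible. A square receives no points once it is full. So the final $Y$ is a $(\rho,s,2)$-KT set with at most one point in each $\rho$-square. Its maximal full squares form a cover $\cQ$ of $E$ with $\cost(\cQ)\le\rho^s|Y|$.

To bound $|Y|$, we build a set $X$ from translates of $Y$, starting from $X=\varnothing$. As long as $|X|\le\rho^{-s}/2$, the squares full for $X$ occupy at most half of $[0,1)^2$. Averaging over $v\in\rho\Z^2\cap[-1,1]^2$, we find a translate $Y+v$ with $\gtrsim|Y|$ points in the rest of $[0,1)^2$. Add these points to $X$ and repeat. A square $Q$ receives at most $8(\ell(Q)/\rho)^s$ points in each round, and none once it is full. So the final $X$ is a $(\rho,s,9)$-KT set with at most one point in each $\rho$-square, and $\rho^{-s}/2<|X|\le9\rho^{-s}$. In particular, $X$ is a $(\rho,s,18)$-set, and the number of rounds is $\lesssim\rho^{-s}/|Y|$.

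Through each point $p+v$ added to $X$, draw the lines with slopes in $\Theta(p)$, and let $\cL$ be the set of all these lines. Each line drawn in the round with translation $v$ meets $R+v$ for some $R\in\cR$ of the same slope, and $R$ determines its intercept up to $\rho$. Each round therefore contributes $O(|\cR|)$ to $N_\rho(\cL)$. By Theorem \ref{thm.furst} and \eqref{eq.exponent},
\[
m\rho^{-(s+\alpha\sigma)/2+\e}\lesssim_\alpha N_\rho(\cL)\lesssim\frac{|\cR|}{\rho^s|Y|}.
\]
Hence $\rho^s|Y|\lesssim_\alpha m^{-1}\rho^{\alpha\sigma/2-\e}\rho^{s/2}|\cR|$, as required.
\end{proof}

The second lemma splits an arbitrary set of slopes into groups to which Lemma \ref{lem.squares} applies.

\begin{lemma}\label{lem.groups}
Let $0<\alpha\le1$, let $\rho\in[\de,1]$ be dyadic, and let $\Theta\subset\rho\Z\cap[0,1)$ be non-empty. There are dyadic numbers $\rho'\in[\rho,1]$ and $m\in[1,1/\de]$, and a set $\Theta'\subset\rho'\Z\cap[0,1)$, such that:
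\begin{enumerate}[(a)]
\item $\Theta'$ is a $(\rho',\alpha,2)$-KT set and $|\Theta'|\gtrapprox|\Theta|/m$;
\item for each $a\in\Theta'$ there is $\Theta_a\subset\Theta\cap[a,a+\rho')$ with $m\le|\Theta_a|<2m$ such that $(\Theta_a-a)/\rho'$ is a $(\rho/\rho',\alpha,1)$-set.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a dyadic interval $I\subset[0,1)$ with $\ell(I)\ge\rho$ which maximises $|\Theta\cap I|/\ell(I)^\alpha$. Remove the group $\Theta\cap I$, and repeat with the remaining slopes until none are left. No interval is chosen twice. By pigeonholing, there are $\rho'$ and $m$ such that the groups with $\ell(I)=\rho'$ and size in $[m,2m)$ contain $\gtrapprox|\Theta|$ slopes in total. Let $\Theta'$ consist of the left endpoints $a$ of their intervals, and let $\Theta_a$ be the corresponding groups. Then $|\Theta'|\gtrapprox|\Theta|/m$, and (b) is the maximality of $I$ among its subintervals.

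Suppose that a dyadic interval $J\subset[0,1)$ with $\ell(J)\ge\rho'$ contains $k\ge1$ points of $\Theta'$. When the first of these $k$ groups was chosen, $J$ still contained at least $km$ slopes. Maximality gives $km/\ell(J)^\alpha\le2m/(\rho')^\alpha$, which is the Katz--Tao bound in (a).
\end{proof}

\subsection{Proof of Proposition \ref{prop.cover}}

It is enough to treat the case where $1/\e$ is an integer, and to obtain the loss $\de^{-3\e}$ instead of $\de^{-\e}$. Split the directions into four arcs of length $\pi/4$. After keeping a quarter of $P$, replacing $M$ by $M/4$, discarding tubes and rotating, we may assume that all tubes have slopes in $[0,1)$.

For $\alpha=1,\,1-\e,\,\dots,\,\e$ in turn, we construct a dyadic $\rho\in[\de,1]$, a finite family $\cR$ of $\rho$-planks of possibly different lengths, a set $E\subset P$ with $|E|\gtrapprox|P|$, and a number $\mu\ge1$, such that:
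\begin{enumerate}[(i)]
\item each plank has width at least $\de$, and if its slope is $a$ then $[a,a+\rho)$ contains the slope of a tube of $\T$;
\item each $p\in E$ has a $(\rho,\alpha,2)$-KT set $\Theta(p)$ of at least $\mu$ slopes of $\cR$ at $p$;
\item $\cost(\cR)\,\mu^{-q}\lessapprox(\rho/\de)^{2\e}\,\de^{s/2}|\T|M^{-q}$.
\end{enumerate}
There are only $1/\e$ values of $\alpha$, so we can afford a constant and a power of $\log(1/\de)$ at each stage.

\step{1}{The case $\alpha=1$}
Take $\rho=\de$ and $E=P$. For each incident pair $(p,T)$, round the slope of $T$ down to $\de\Z$, and put in $\cR$ the $\de$-plank of length $1$ with this slope which contains $p$. Each tube gives $O(1)$ planks, so $\cost(\cR)\lesssim\de^{s/2}|\T|$. Each point receives $\gtrsim M$ distinct slopes, and every subset of $\de\Z\cap[0,1)$ is a $(\de,1,1)$-KT set. Thus (i)--(iii) hold with some $\mu\gtrsim M$.

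\step{2}{From $\alpha+\e$ to $\alpha$}
Let $\alpha\ge\e$, and suppose that $(\rho,\cR,E,\mu)$ has been constructed for $\alpha+\e$. For each $p\in E$, keep $\gtrapprox\mu$ slopes of $\Theta(p)$ which come from planks of a common length $w$. Apply Lemma \ref{lem.groups} to them with exponent $\alpha$, obtaining $\rho'$, $m$, $\Theta'(p)$ and the groups $\Theta_a(p)$. There are $\lessapprox1$ possible triples $(w,\rho',m)$, so one triple is shared by a set $E'\subset E$ with $|E'|\gtrapprox|E|$. Put
\[
\bar\rho=\rho/\rho',\qquad \mu'=\min_{p\in E'}|\Theta'(p)|\gtrapprox\mu/m .
\]
Each group lies in a dyadic interval of length $\rho'$, so (ii) for $\alpha+\e$ gives $m\le2\bar\rho^{\,-\alpha-\e}$. Consequently
\begin{equation}\label{eq.gain}
m^{-1}\bar\rho^{\,\alpha\sigma/2-\e}\lesssim m^{-q}\bar\rho^{\,-2\e}.
\end{equation}

For each $a\in\bigcup_{p\in E'}\Theta'(p)$, let $E_a=\{p\in E':a\in\Theta'(p)\}$, and let $\cR_a$ consist of the planks of $\cR$ with length $w$ and slope in $[a,a+\rho')$. By \eqref{eq.rescale} and Lemma \ref{lem.groups}(b), the images of $E_a$ and $\cR_a$ under $A_{a,\rho'}^{-1}$ satisfy the hypotheses of Lemma \ref{lem.squares} at scale $\bar\rho$, with slope sets $(\Theta_a(p)-a)/\rho'$. Map the resulting squares back by $A_{a,\rho'}$. This covers $E_a$ by a family $\cR_a'$ of $\rho'$-planks of slope $a$ and width at least $\rho'\bar\rho w=\rho w\ge\de$. By \eqref{eq.gain},
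\[
\cost(\cR'_a)\lesssim m^{-q}\bar\rho^{\,-2\e}\cost(\cR_a).
\]

Let $\cR'=\bigcup_a\cR'_a$. We check (i)--(iii) for $(\rho',\cR',E',\mu')$. Property (i) holds because each $[a,a+\rho')$ contains $[b,b+\rho)$ for the slope $b$ of some plank of $\cR$. Property (ii) holds with the sets $\Theta'(p)$, by Lemma \ref{lem.groups}(a). Finally, the families $\cR_a$ are disjoint, so
\[
\cost(\cR')(\mu')^{-q}\lesssim\bar\rho^{\,-2\e}\cost(\cR)(m\mu')^{-q}\lessapprox(\rho'/\rho)^{2\e}\cost(\cR)\,\mu^{-q}.
\]
This gives (iii).

\step{3}{Conclusion}
At $\alpha=\e$, property (ii) forces $\mu\le2\rho^{-\e}$. Since $q\le2$, property (iii) becomes
\[
\cost(\cR)\lessapprox\de^{s/2-2\e}|\T|M^{-q}.
\]
The planks cover $E$, so those of some single length $w_0$ cover $\gtrapprox|P|$ points of $P$. By (i), each of them lies in a $2\rho w_0\times2w_0$ rectangle whose long axis is parallel to a tube of $\T$, and $\rho w_0\ge\de$. These rectangles satisfy Proposition \ref{prop.cover} with $r=2\rho w_0$ and $w=2w_0$.\qed

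\end{document}
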